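\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title[A uniform answer to the Preimages Question]{A Uniform Answer to the Preimages Question for $(\P^1)^n$ and for Postcritically Finite Surface Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the split endomorphisms of $(\P^1)^n$ whose coordinates come from a fixed finite set of rational maps over a number field. We show that if a point with coordinates of bounded degree ever enters an invariant subvariety, then it does so within $s_0$ steps, where $s_0$ is effective and depends neither on the subvariety nor on $n$. The uniformity persists when we also allow as factors \'etale endomorphisms, postcritically finite endomorphisms of smooth surfaces, and endomorphisms of $\P^N$ whose postcritical set is a finite union of hyperplanes. In particular, the Cancellation Conjecture of Bell, Matsuzawa, and Satriano holds for all these maps.
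\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a surjective endomorphism of a projective variety $X$ over a number field $K$, and let $V\subseteq X$ be a closed subset with $f(V)\subseteq V$. The sets $f^{-s}(V)(K)$ increase with $s$. The Preimages Question of Matsuzawa, Meng, Shibata, and Zhang \cite[Question 8.4(1)]{MMSZ} asks whether they are eventually constant, that is, whether there is an $s_0$ such that
\begin{equation}\label{eq:PQ}
f^s(x)\in V\text{ for some }s\ge0\quad\Longrightarrow\quad f^{s_0}(x)\in V
\end{equation}
for all $x\in X(K)$. In its original form, the question asks for this on all points of bounded degree over $K$. The case where $f=(g,g)$ and $V$ is the diagonal is the Cancellation Conjecture for $g$, formulated by Bell, Matsuzawa, and Satriano \cite{BMS}.

The paper \cite{BMS} answers the question for \'etale maps and proves cancellation on curves. Matsuzawa and Sano \cite{MS} treat $K$-points of $\P^1\times\P^1$, and points of bounded degree when $f$ is \'etale or $V$ is finite. They also ask how $s_0$ depends on the data, and show that on an abelian variety it can be chosen independently of $f$ and $V$. The result closest to ours is that of Zhong \cite[Theorem 1.1]{Zhong}, who proves \eqref{eq:PQ} for $K$-points of $(\P^1)^n$. His proof relies on the classification of the invariant subvarieties of split maps, and the resulting $s_0$ depends on $V$ and on $n$.

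Our main result removes both dependencies, allows points of bounded degree, and admits ramified factors of higher dimension. A surjective endomorphism $g$ of a smooth projective variety $Z$ is \emph{postcritically finite} if there is a reduced divisor $P$ with $g(P)\subseteq P$ such that $g$ is \'etale over $Z\setminus P$. We call $P$ \emph{locally linear} if $Z_{\overline K}$ has an \'etale covering by schemes $U$ on which $P$ becomes the preimage of a finite union of affine hyperplanes under an \'etale map $U\to\A^{N}$. Normal crossing divisors and unions of hyperplanes in $\P^N$ are locally linear.

\begin{thm}\label{thm:main}
Let $K$ be a finitely generated field of characteristic zero and let $D\ge1$. Let $\mathcal F$ be a finite set of pairs $(Z,g)$, where $g$ is a surjective endomorphism of a projective variety $Z$ over $K$, each of one of the following types:
\begin{enumerate}
\item[(a)] $Z=\P^1$;
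\item[(b)] $g$ is \'etale;
\item[(c)] $Z$ is smooth and $g$ is postcritically finite with $P$ locally linear;
\item[(d)] $Z$ is a smooth surface and $g$ is postcritically finite.
\end{enumerate}
There is an integer $s_0=s_0(K,D,\mathcal F)$ with the following property. Let $n\ge1$, let $(X_1,f_1),\dots,(X_n,f_n)\in\mathcal F$, and let $f=(f_1,\dots,f_n)$ act on $X=X_1\times\dots\times X_n$. Then \eqref{eq:PQ} holds for every closed $V\subseteq X_{\overline K}$ with $f(V)\subseteq V$ and every $x=(x_1,\dots,x_n)\in X(\overline K)$ with $[K(x_i):K]\le D$ for all $i$.
\end{thm}

Type (a) alone contains Zhong's theorem. Since a surjective endomorphism of $(\P^1)^n$ has a split iterate, it also gives a single $s_0$ for all invariant subvarieties of such an endomorphism. Taking $V$ to be a diagonal, we obtain the Cancellation Conjecture for every postcritically finite endomorphism of $\P^2$, and for the postcritically finite endomorphisms of $\P^N$ constructed by Crass \cite{Crass} and Koch \cite{Koch}, which are of type (c).

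The proof gives explicit bounds that are uniform over infinite sets of maps. We write $h(g)$ for the absolute logarithmic height of the coefficient vector of $g$.

\begin{thm}\label{thm:explicit}
Let $d\ge2$ and $\delta\ge1$. In each of the following situations, \eqref{eq:PQ} holds for all $n$ and all closed subsets $V$ invariant under $f=(f_1,\dots,f_n)$.
\begin{enumerate}
\item The $f_i\in\overline\Q(z)$ are nonconstant, have degree at most $d$ and height at most $h$, and have good reduction at a fixed place of $\overline\Q$ above a prime $p>d$. Each pair $(f_i,x_i)$ is defined over a number field of degree at most $\delta$, and
$$s_0\ge C(d)\,p^{\delta}\bigl(p^{\delta}+\log(2+h)\bigr),$$
where $C(d)$ is effectively computable.
\item The $f_i$ are endomorphisms of $\P^N_\Q$ that reduce modulo a prime $p\equiv1\pmod d$ to a certain endomorphism $G$ of $\P^N_{\F_p}$ of algebraic degree $d$, depending only on $N,d,p$. Each $x_i$ has degree at most $\delta$, and $s_0\ge p^{\delta(N+1)}$.
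\end{enumerate}
\end{thm}

The second statement covers a full congruence class of maps. Thus, for all $N$ and $d$, the Preimages Question and the Cancellation Conjecture hold for a positive proportion of the degree $d$ endomorphisms of $\P^N_\Q$.

We make no use of the structure of $V$. Instead we show that after a bounded number of steps every $p$-adic orbit has an expansion of a certain shape, and that such an expansion is determined by its values at large times. Expansions of orbits on $\P^1$ in terms of $m$, $p^m$ and $p^{c^m}$, and the study of their leading terms, are due to Benedetto, Ghioca, Kurlberg, and Tucker \cite{BGKT}; they were used in \cite{BGT2} to bound periods of subvarieties. What we add is control of the starting time and the extension to higher-dimensional factors. For the latter we borrow two ideas: the use of vector fields tangent to the postcritical set, from Buff, Epstein, and Koch \cite{BEK}, and the simplification of a germ by blowing up, from Favre and Jonsson \cite{FJ}.

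\begin{rmk}
The conclusion of Theorem \ref{thm:main} passes to images under finite equivariant morphisms, because points of bounded degree lift to points of bounded degree. This covers, for instance, symmetric powers of rational maps.

We do not settle the Preimages Question for arbitrary endomorphisms. Our arguments apply to all $p$-adic points, and cancellation fails over $\Q_p$ for some endomorphisms of $\P^2$ \cite[\S6.2]{BMS}. The method therefore needs some hypothesis on the map in type (d).
\end{rmk}

\section{Proof of the Main Theorem}
We first reduce the theorem to a property of individual orbits over a local field. Let $k$ be a non-archimedean local field of residue characteristic $p$, with uniformizer $\pi$ and valuation $v$ normalized by $v(\pi)=1$. Fix a homomorphism $r\mapsto\pi^r$ from $\Q$ to $\overline k^*$ sending $1$ to $\pi$. The letter $E$ denotes a finite extension of $k$, with ring of integers $\O$, maximal ideal $\m$ and residue field $\kappa$. For integers $c\ge1$ and $m\ge0$ put $\ell_c(m)=1+c+\dots+c^{m-1}$, so that
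\begin{equation}\label{eq:ell}
\ell_c(m+1)=1+c\,\ell_c(m),\qquad \ell_c(Mm)=\ell_c(M)\,\ell_{c^M}(m).
\end{equation}

\begin{defn}
Let $\mathcal C$ be the ring of sequences $(a(m))_{m\ge0}$ in $\O$ that are purely periodic modulo every power of $\m$. Let $\mathcal R$ be the $\m$-adic completion of $\mathcal C[T_1,\dots,T_r]$. A sequence $u$ in $\overline k$ is \emph{admissible} if, for some $E$, some $r$ and some root $\varpi=\pi^{1/b}\in E$ with $b\ge1$, there is $\Phi=\sum_\beta a_\beta T^\beta\in\m\mathcal R$ with
\begin{equation}\label{eq:exp}
u(m)=\sum_\beta a_\beta(m)\,\varpi^{\beta\cdot\ell(m)}\quad\text{for all }m\ge0.
\end{equation}
Here $\beta\cdot\ell(m)=\sum_c\beta_c\ell_c(m)$.
\end{defn}

Finitely many admissible sequences $u_1,\dots,u_j$ can be written with the same $E$, $r$ and $\varpi$. Hence $H(u_1,\dots,u_j)$ is admissible for every power series $H$ over $\O$ with constant term in $\m$. By \eqref{eq:ell}, if $u$ is admissible then so is $m\mapsto u(Mm)$.

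\begin{defn}
Let $F$ be an endomorphism of a Noetherian $\O$-scheme $\X$. A point $z\in\X(\O)$ is \emph{admissible} if there is $M\ge1$ such that the points $F^{Mm}(z)$, $m\ge0$, all have the same reduction $\xi$, and $m\mapsto\varphi(F^{Mm}(z))$ is admissible for every $\varphi$ in the maximal ideal of $\widehat\O_{\X,\xi}$. Points over finite extensions of $E$ are treated by base change. We call $F$ \emph{uniformly admissible} if for every finite extension $L/E$ there is $s$ such that $F^s(z)$ is admissible for all $z\in\X(\O_L)$.
\end{defn}

By the preceding observations, it is enough to test generators $\varphi$ of the maximal ideal, and $M$ may be replaced by any multiple. So admissibility of a point is unchanged when $F$ is replaced by an iterate, and a tuple of admissible points is admissible for the product map. Admissibility is also preserved by equivariant morphisms, and in particular by $F$ itself.

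\begin{lem}\label{lem:reduction}
Let $F$ be an endomorphism of a projective $\O$-scheme $\X$, and let $V\subseteq\X_{\overline k}$ be closed with $F(V)\subseteq V$. If $z$ is admissible and $F^s(z)\in V$ for some $s$, then $z\in V$.
\end{lem}
\begin{proof}
We claim that an admissible sequence $u$ that vanishes for all large $m$ vanishes identically (compare \cite[Lemma 3.1]{BGKT}). Order the exponents in \eqref{eq:exp} lexicographically, starting from the last entry. This is a well-ordering. Suppose that $\Phi\ne0$, and let $\beta$ be the least exponent with $a_\beta\neq0$. If $\gamma>\beta$ and $c$ is the last index at which they differ, then
$$(\gamma-\beta)\cdot\ell(m)\ge\ell_c(m)-\sum_{i<c}\beta_i\ell_i(m),$$
which tends to infinity uniformly in $\gamma$. Hence $u(m)\varpi^{-\beta\cdot\ell(m)}-a_\beta(m)\to0$, and so $a_\beta(m)\to0$. But an element of $\mathcal C$ that tends to zero is zero. This proves the claim.

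Enlarge $E$ so that $V$ is defined over it, and take an affine neighbourhood $U$ of the reduction of $z$. In $U_E$ the set $V$ is cut out by functions $\varphi\in\m\,\Gamma(U,\O_U)$. Each sequence $\varphi(F^{Mm}(z))$ is admissible and eventually zero, so $\varphi(z)=0$.
\end{proof}

It now suffices to prove uniform admissibility for each factor separately. The next lemma is our means of constructing expansions.

\begin{lem}\label{lem:recursion}
Let $U=(U_1,\dots,U_j)$ and $W=(W_1,\dots,W_N)$. Let $G\in\O[[U,W]]^N$ satisfy $G(0,0)\in\m^N$ and $\det(\partial G/\partial W)(0,0)\in\O^*$. Suppose that $u$ is a $j$-tuple of admissible sequences and that $w(m)\in\m^N$ satisfies
\begin{equation}\label{eq:rec}
w(m+1)=G(u(m),w(m))\qquad(m\ge0).
\end{equation}
Then the coordinates of $w$ are admissible.
\end{lem}
\begin{proof}
Enlarge $E$ so that $u$ is given by some $\Phi\in(\m\mathcal R)^j$. By the formal inverse function theorem, $(U,W)\mapsto(U,G(U,W))$ has an inverse $(U,H(U,W))$ with coefficients in $\O$. In particular, $G(b,\cdot)$ is a bijective isometry of $\m^N$ for every $b\in\m^j$.

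Let $u^0=\Phi|_{T=0}\in(\m\mathcal C)^j$. For $a\in\m^N$ define $w_a(0)=a$ and $w_a(m+1)=G(u^0(m),w_a(m))$. Modulo a power of $\m$ we are applying a periodic sequence of permutations of a finite set, so $w_a\in(\m\mathcal C)^N$.

Let $S$ be the continuous endomorphism of $\mathcal R$ that shifts the sequences in $\mathcal C$ by one step and sends $T_c$ to $\varpi T_c^c$. By \eqref{eq:ell}, it corresponds to replacing $m$ by $m+1$ in \eqref{eq:exp}. Put $J=(T_1,\dots,T_r)$. Since $H(u^0,Sw_a)=w_a$, the map $\Psi\mapsto H(\Phi,S\Psi)$ preserves the complete metric space $w_a+(\m J)^N$. It is a contraction there, because $S(J)\subseteq\varpi J$. Its fixed point defines an admissible solution $\psi_a$ of \eqref{eq:rec} with $\psi_a(m)-w_a(m)\to0$.

For $a,a'\in\m^N$, both $|\psi_a(m)-\psi_{a'}(m)|$ and $|w_a(m)-w_{a'}(m)|$ are independent of $m$. Letting $m\to\infty$ gives $|\psi_a(0)-\psi_{a'}(0)|=|a-a'|$. An isometry of a compact metric space into itself is surjective. Hence $\psi_a(0)=w(0)$ for some $a$, and then $\psi_a=w$.
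\end{proof}

We begin with maps of a special form. In the next two propositions, $L/k$ is a finite extension with ramification index $e$ whose residue field has $Q$ elements.

\begin{prop}\label{prop:monomial}
Let $y$ be a tuple of variables, let $x=(x_1,\dots,x_r)$, and let
$$g(y,x)=\bigl(Y(y,x),\ b_1x_1^{c_1}u_1(y,x),\ \dots,\ b_rx_r^{c_r}u_r(y,x)\bigr)$$
be a self-map of $\m_L^N$ given by power series over $\O_L$. Assume that $\partial Y/\partial y$ is invertible over $\O_L[[y,x]]$, that the $u_j$ are units, that $b_j\in\O_L\setminus\{0\}$, and that the $c_j\ge1$ are prime to $p$. Then $g^s(z)$ is admissible for all $z\in\m_L^N$ and all $s\ge\log_2(eQ)$.
\end{prop}
\begin{proof}
Each $t\in\overline k^*$ is uniquely the product of a power $\pi^{v(t)}$, a root of unity $\zeta$ of order prime to $p$, and a unit congruent to $1$. Put $\langle t\rangle=\pi^{v(t)}\zeta$; this is multiplicative in $t$. For $t\in L^*$ we have $t^e\pi^{-ev(t)}\in\O_L^*$, so the order of $\zeta$ divides $e(Q-1)$.

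Write $g^m(z)=(y(m),x(m))$. A coordinate $x_j$ that vanishes at $z$ vanishes along the whole orbit, and we discard it. For the others, $\gamma_j(m)=\langle x_j(m+1)/x_j(m)\rangle$ has nonnegative valuation and satisfies $\gamma_j(m+1)=\gamma_j(m)^{c_j}$. Hence for $s\ge\log_2(eQ)$ the root of unity in $\gamma_j(s)$ has order prime to $c_j$. Replace $z$ by $g^s(z)$, and put
$$\gamma_j=\gamma_j(0),\qquad t_j(m)=x_j(0)\,\gamma_j^{\ell_{c_j}(m)}.$$
By \eqref{eq:ell}, $\ell_{c_j}(m)$ is purely periodic modulo any integer prime to $c_j$. Thus $t_j$ is admissible.

Over $E=L(\gamma_1,\dots,\gamma_r)$ we can write $x_j(m)=t_j(m)(1+w_j(m))$ with $w_j(m)\in\m$. Then $y(m+1)=Y(y(m),x(m))$ and
$$1+w_j(m+1)=\varepsilon_j\,(1+w_j(m))^{c_j}\,u_j(y(m),x(m)),$$
where $\varepsilon_j=b_jx_j(0)^{c_j-1}/\gamma_j$. Taking $m=0$ shows that $\varepsilon_ju_j(0,0)\equiv1\pmod\m$. After substituting $x_j=t_j(1+w_j)$, these equations form a recursion \eqref{eq:rec} for $(y,w)$, with $t$ in the role of $u$. Its Jacobian at the origin is block triangular, with diagonal blocks $(\partial Y/\partial y)(0,0)$ and $c_j\varepsilon_ju_j(0,0)$. By Lemma \ref{lem:recursion}, $y$ and $w$ are admissible, and hence so is $x$.
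\end{proof}

Let $g\in L(z)$ have good reduction, and let $\alpha\in\P^1(L)$ be an attracting (possibly superattracting) point of exact period $t$. After conjugating by $1/z$ if necessary we have $\alpha\in\O_L$, and we write
\begin{equation}\label{eq:taylor}
g^t(\alpha+z)-\alpha=a_\alpha z^c+\sum_{i\ge1}a_{i}z^{c+i}\in\O_L[[z]],\qquad a_\alpha\ne0.
\end{equation}

\begin{prop}\label{prop:line}
Let $g\in L(z)$ have good reduction and $1\le\deg g<p$. Then $g$ has finitely many attracting periodic points $\alpha\in\P^1(L)$, and their periods are at most $Q+1$. If $\Lambda\ge0$ bounds all the $v(a_\alpha)$, then $g^s(x)$ is admissible for all $x\in\P^1(L)$ and
$$s\ge Q+(Q+1)\bigl(2+\log_2(1+e\Lambda)+\log_2(eQ)\bigr).$$
\end{prop}
\begin{proof}
After at most $Q$ steps the orbit of $x$ is in a periodic residue class, of period $t\le Q+1$. On this class $g^t$ is a power series over $\O_L$. If its linear coefficient is a unit, the class contains no attracting point, and Proposition \ref{prop:monomial} applies with $r=0$.

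Otherwise $g^t$ is a contraction of the $L$-points of the class. So the class contains exactly one periodic $L$-point $\alpha$, and $\alpha$ has period $t$. This proves the first assertion. Use the coordinate in \eqref{eq:taylor} and put $a=a_\alpha$. The exponent $c$ is a product of local degrees of $g$, so it is prime to $p$.

Initially $v(z)\ge1/e$, and $g^t$ at least doubles $v(z)$ as long as $v(z)\le v(a)$. We therefore reach $v(z)>v(a)$ after at most $\lceil\log_2(1+e\Lambda)\rceil$ applications of $g^t$. In the coordinate $w=z/a\in\m_L$ the map becomes
$$w\longmapsto a^cw^c\Bigl(1+\sum_{i\ge1}a_{i}a^{i-1}w^i\Bigr).$$
By Proposition \ref{prop:monomial}, a further $\lceil\log_2(eQ)\rceil$ applications of $g^t$ give an admissible point.
\end{proof}

We turn to postcritically finite maps, and from now on take $k=\Q_p$.

\begin{defn}\label{def:arr}
Let $A$ be a power series ring over $\O$ in $N$ variables. Let $\mathcal A$ be a finite set of nonzero, pairwise non-proportional linear forms over $\O$, such that every subset has the same rank over $E$ as its reduction has over $\kappa$. Let $P\subseteq\Spec A$ be the union of their zero sets. An \emph{arrangement germ} is a finite $\O$-endomorphism $g$ of $\Spec A$ that satisfies $g(P)\subseteq P$ and is \'etale over the complement of $P$.
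\end{defn}

Iterates and base changes of arrangement germs are arrangement germs. The rank condition implies that each subset of $\mathcal A$ spans a direct summand of the module of linear forms. Let $\mathcal A_1,\dots,\mathcal A_r$ be the connected components of the matroid of $\mathcal A$. Thus two distinct forms are in the same component exactly when they belong to a common minimal dependent set, and the spans of the components are independent. Choose linear coordinates $(y,x)=(y,x^{(1)},\dots,x^{(r)})$ in which $x^{(j)}$ is a basis of the span of $\mathcal A_j$, and let $\rho_j$ be the rank of that span.

\begin{lem}\label{lem:structure}
Let $g$ be an arrangement germ. After replacing $g$ by an iterate, the following hold.
\begin{enumerate}
\item The matrix $\partial(g^*y)/\partial y$ is invertible over $A$.
\item For each $j$ there is $c_j\ge1$, prime to $p$, such that the entries of $g^*x^{(j)}$ are forms of degree $c_j$ in $x^{(j)}$ with coefficients in $A$. When these coefficients are reduced modulo the maximal ideal of $A$, the forms have no common zero in $\P^{\rho_j-1}(\overline\kappa)$.
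\end{enumerate}
\end{lem}
\begin{proof}
Put $Y=g^*y$, $F^{(j)}=g^*x^{(j)}$, $F=g^*x$, $I_j=(x^{(j)})$ and $I=(x)$. Let $\mathfrak g$ be the set of $\O$-derivations $\theta$ of $A$ with $\theta\lambda\in\lambda A$ for all $\lambda\in\mathcal A$.

\emph{Step 1: lifting derivations.} For $\theta\in\mathfrak g$, let $\theta'$ be the unique derivation of $\Frac A$ with $\theta'g^*=g^*\theta$. We claim that $\theta'\in\mathfrak g$. Let $\q$ be a prime of height one. If $g(\q)\notin P$, then $g$ is \'etale at $\q$, so $\theta'$ preserves $A_\q$. Otherwise $\q$ lies over some $(\lambda)$ and has residue characteristic zero. Up to \'etale extensions, the extension of discrete valuation rings is then obtained by extracting a root of $\lambda$. Since $\theta\lambda\in\lambda A$, it follows that $\theta'$ preserves both $A_\q$ and $\q A_\q$. As $A$ is normal and $g(P)\subseteq P$, the claim follows.

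Every $\theta\in\mathfrak g$ preserves each $I_j$. Write $\theta\lambda=h_\lambda\lambda$. Applying $\theta$ to the linear relation among the members of a minimal dependent set, and reducing modulo $I^2$, shows that their $h_\lambda$ agree modulo $I$. Hence, modulo $I^2$, $\theta$ multiplies all entries of $x^{(j)}$ by one and the same element of $A/I$.

\emph{Step 2: the coordinates $y$.} The derivations $\partial_l=\partial/\partial y_l$ and the Euler derivations $\theta_i$ of the blocks $x^{(i)}$ commute and lie in $\mathfrak g$. Their lifts commute and satisfy
$$\partial_l'Y_m=\delta_{lm},\qquad\partial_l'F=0,\qquad\theta_i'Y=0,\qquad\theta_i'F^{(j)}=\delta_{ij}F^{(j)}.$$
All of them act on $A/I=\O[[y]]$. The first identity gives (1), and shows that the $\partial'_l$ form a basis of the $\O$-derivations of $A/I$. By the second identity $F$ is constant modulo $I$, and by the fourth the entries of $F$ lie in $I$. Put $R=\O[[Y]]$. Then $A=R[[x]]$ and the $\theta'_i$ are $R$-linear. Moreover $A$ is finite and free over $g^*A=R[[F]]$, because both rings are regular local rings.

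\emph{Step 3: weights.} Let $\widehat A=(\Frac R)[[x]]$, with maximal ideal $\mathfrak n$. The entries of $F$ form a system of parameters of $\widehat A$. By Step 1 there are vectors $a_j=(a_{ij})_i\in R^r$ with $\theta_i'x^{(j)}\equiv a_{ij}x^{(j)}\pmod{I^2}$.

The commuting operators $\theta'_i$ decompose each $\widehat A/\mathfrak n^t$ into generalized weight spaces, compatibly in $t$. Let $\tilde x^{(j)}$ be the component of $x^{(j)}$ of weight $a_j$ in the limit. Its entries lie in the stable ideal $I_j\widehat A$, and $\tilde x^{(j)}\equiv x^{(j)}\pmod{\mathfrak n^2}$. Thus $\tilde x$ is a coordinate system. In these coordinates $F^{(i)}$ involves only monomials whose weight is the $i$-th standard basis vector $\mathbf e_i$.

Since $F$ is a system of parameters, a pure power of each variable of $\tilde x^{(j)}$ occurs in some entry of $F$. Hence $c_ja_j=\mathbf e_{\sigma(j)}$ for an integer $c_j\ge1$ and an index $\sigma(j)$. In particular $1/c_j\in R$, so $p\nmid c_j$. No $F^{(i)}$ is zero, so $\sigma$ is surjective, and is therefore a permutation. It follows that $F^{(\sigma(j))}$ consists of forms of degree $c_j$ in $\tilde x^{(j)}$ alone. This forces $\rho_{\sigma(j)}\ge\rho_j$ for all $j$, so equality holds throughout. We conclude that
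\begin{equation}\label{eq:length}
F^{(\sigma(j))}\subseteq I_j^{c_j}\widehat A\cap A=I_j^{c_j},\qquad\dim_{\Frac R}\widehat A/(F)=\prod_jc_j^{\rho_j}.
\end{equation}

\emph{Step 4: specialization.} Put $\theta'=\sum_i\theta_i'$. Since $\theta'x^{(j)}\equiv c_j^{-1}x^{(j)}\pmod{I^2}$, the entries of $\theta'x$ generate $I$. As $\theta'F=F$, the derivation $\theta'$ acts on the finite-dimensional algebra $A/(F)\otimes_R\Frac R$. In characteristic zero, a derivation of such an algebra takes its values in the nilradical. So $I$ is nilpotent in this algebra, which therefore equals $\widehat A/(F)$. By \eqref{eq:length}, the free $R$-module $A/(F)$ has rank $\prod_jc_j^{\rho_j}$.

Now reduce modulo the maximal ideal of $R$. The entries of $F$ generate an ideal of colength $\prod_jc_j^{\rho_j}$ in $\kappa[[x]]$, and those of $F^{(\sigma(j))}$ have order at least $c_j$. The colength of a system of parameters is at least the product of their orders, and equality holds only if their initial forms have no common nontrivial zero \cite[Corollary 12.4]{Fulton}. Together with \eqref{eq:length}, this gives (2) with $g^*x^{(\sigma(j))}$ in place of $g^*x^{(j)}$. The permutation attached to $g^t$ is $\sigma^t$, which is trivial for suitable $t$.
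\end{proof}

\begin{prop}\label{prop:arr}
Every arrangement germ is uniformly admissible.
\end{prop}
\begin{proof}
After base change it is enough to consider $\O$-points. We use induction on $\sum_j(\rho_j-1)$, and we may assume that $g$ satisfies the conclusions of Lemma \ref{lem:structure}. If all $\rho_j$ equal $1$, then Proposition \ref{prop:monomial} applies.

Suppose that $\rho=\rho_1\ge2$. Let $B$ be the blow-up of $\Spec A$ along $I_1=(x^{(1)})$, and let $\widetilde P$ be the preimage of $P$ in $B$. By Lemma \ref{lem:structure}(2), $g^*I_1$ generates the invertible ideal $(I_1\O_B)^{c_1}$, so $g$ lifts to a proper morphism $\tilde g:B\to B$. On the closed fibre $\P^{\rho-1}_\kappa$ it is given by forms without common zero, so $\tilde g$ is finite. The centre of the blow-up lies in $P$, and hence $\tilde g$ preserves $\widetilde P$ and is \'etale over its complement.

Every $\O$-point of $\Spec A$ lifts to $B$. After a bounded number of steps the lift reduces to one of the finitely many periodic points $\eta\in\P^{\rho-1}(\kappa)$. It is therefore enough to treat the return map on $\Spec\widehat\O_{B,\eta}$.

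Let $\mathcal A_\eta\subseteq\mathcal A_1$ consist of the forms that vanish at $\eta$. They span a direct summand. So we can choose the basis $x^{(1)}=(x_1,\dots,x_\rho)$ such that $\eta=[1:0:\dots:0]$ and $\mathcal A_\eta$ lies in the span of $x_2,\dots,x_\rho$. Put $x_1=t$ and $x_i=tu_i$ for $i\ge2$. The forms in $\mathcal A_1\setminus\mathcal A_\eta$ become unit multiples of $t$. Thus at $\eta$ the set $\widetilde P$ is given by
$$\{t\}\cup\{\lambda(0,u_2,\dots,u_\rho):\lambda\in\mathcal A_\eta\}\cup\mathcal A_2\cup\dots\cup\mathcal A_r,$$
and the return map is an arrangement germ. The first two sets contribute at most $\rho-2$ to our invariant, whereas $\mathcal A_1$ contributed $\rho-1$. The induction hypothesis finishes the proof.
\end{proof}

On a surface we can reduce arbitrary singularities of $P$ to this case. Call a pair consisting of a normal complex surface and a reduced curve \emph{toroidal} if it is locally analytically isomorphic to $\A^2/\mu_n$ with some of its two axes, where $\mu_n$ acts diagonally and freely away from the origin, and at least one axis occurs if $n>1$. We use two facts from the theory of Hirzebruch--Jung singularities \cite[III.5]{BHPV}. First, these quotient germs are the contractions of chains of smooth rational curves, with the axes attached at the ends of the chain. Second, a finite cover of such a germ by a normal germ, \'etale away from the axes, is again such a germ, and the preimage of each axis is one axis.

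Let $P$ be a reduced curve in a smooth surface germ $(Z,o)$, and suppose that $P$ does not have normal crossings at $o$. In the minimal embedded resolution of $P$, contract every exceptional curve that meets the rest of the total transform in at most two points. These curves form chains. We obtain a projective modification $Y\to Z$ which, with the preimage of $P$, is toroidal. The curve created by the last blow-up meets the rest in at least three points, so $Y$ has at least one exceptional curve.

\begin{lem}\label{lem:surface}
Let $g:(Z,o)\to(Z,o)$ be a finite germ that satisfies $g(P)\subseteq P$ and is \'etale over $Z\setminus P$. Then an iterate of $g$ lifts to a finite morphism $Y\to Y$.
\end{lem}
\begin{proof}
Let $Y'$ be the normalization of the main component of the pullback of $Y$ by $g$. It is a modification of $Z$, and $g$ induces a finite map $F:Y'\to Y$. By the facts above, $Y'$ with the preimage of $g^{-1}(P)$ is toroidal, and the preimage under $F$ of an exceptional curve of $Y$ is a disjoint union of irreducible curves.

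Resolving $Y'$ by chains gives an embedded resolution of $g^{-1}(P)$ in which every curve contracted in $Y'$ meets the rest of the total transform in at most two points. Since $P\subseteq g^{-1}(P)$, this resolution dominates the minimal embedded resolution of $P$. Neither blowing up nor enlarging $P$ decreases the number of points in which a component meets the rest. So every exceptional curve $C$ of $Y$ has a strict transform $C'$ on $Y'$, and the natural map $\iota:Y'\to Y$ is a morphism.

The rule $C\mapsto F(C')$ is a self-map of the finite set of exceptional curves of $Y$. It is the action of $g$ on the corresponding valuations, so it is compatible with iteration. Replace $g$ by an iterate so that all periodic elements are fixed, and let $C$ be one of them. Let $c$ be the ramification index of $F$ along $C'$, and let $b$ be the degree of $C'\to C$. The components of $F^{-1}(C)$ are disjoint, so the projection formula gives
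\begin{equation}\label{eq:selfint}
c\,(C')^2=F^*C\cdot C'=b\,C^2.
\end{equation}

We claim that $b\le c$. Let $H$ be the exceptional $\Q$-divisor on $Y$ that has degree $-1$ on $C$ and degree $0$ on the other exceptional curves. By negative definiteness, its coefficient along $C$, which equals $-H^2$, is positive. The exceptional divisor $F^*H-b\,\iota^*H$ has degree $0$ on $C'$ and nonpositive degree on every other exceptional curve of $Y'$. It is therefore effective, by the negativity lemma. Its coefficient along $C'$ is $(c-b)(-H^2)$, and the claim follows.

Since $C^2<0$, equation \eqref{eq:selfint} now gives $(C')^2\ge C^2$. Write $\iota^*C=C'+\Delta$. Here $\Delta$ is effective and its support consists of all curves contracted by $\iota$ to points of $C$. From $C^2=(C')^2+\Delta\cdot C'$ we get $\Delta\cdot C'=0$. The fibres of $\iota$ are connected, so $\Delta=0$, and $\iota$ is an isomorphism over a neighbourhood of $C$.

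Consequently the other exceptional curves meeting $C'$ are exactly the strict transforms of the exceptional neighbours of $C$. The local description of $F$ shows that it maps this set of curves onto the set of exceptional neighbours of $C$. So the neighbours are permuted, and hence fixed. The exceptional locus is connected, so by repeating the argument we find that all its components are fixed and that $\iota$ is an isomorphism. The required lift is $F\circ\iota^{-1}$.
\end{proof}

We shall use the following embedding theorem \cite[Proposition 2.5.3.1]{BGT}: if $K$ is finitely generated over $\Q$ and $R\subseteq K$ is a finitely generated ring, then for infinitely many primes $p$ there is an embedding $K\to\Q_p$ that sends $R$ into $\Z_p$.

\begin{proof}[Proof of Theorem \ref{thm:main} in the case when all factors are $\P^1$]
Let $R$ be generated by the coefficients of the maps in $\mathcal F$ and the inverses of their resultants. Embed $K$ in $\Q_p$ as above, with $p$ larger than all the degrees, and extend the embedding to $\overline K$. The field $\Q_p$ has only finitely many extensions of degree at most $D$; let $L$ be their compositum. Then all $x_i$ are defined over $L$.

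By Proposition \ref{prop:line} there is $s_0$ such that $g^{s_0}(z)$ is admissible for all $(Z,g)\in\mathcal F$ and all $z\in Z(L)$. Hence $f^{s_0}(x)$ is admissible, whatever $n$ is, and Lemma \ref{lem:reduction} gives \eqref{eq:PQ} for every $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the general case]
We may replace $K$ by a finite extension. For each $(Z,g)\in\mathcal F$ we choose a projective model, with a finite endomorphism extending $g$, over a finitely generated ring $R\subseteq K$. We show that if $R$ is large enough, this model is uniformly admissible for every embedding $R\to\Z_p$. One ring $R$ then serves for all of $\mathcal F$, and the preceding proof applies unchanged.

Type (a) has been treated. For the other types, fix a finite extension $L/\Q_p$. After a bounded number of steps, an $L$-point reduces to one of finitely many periodic points $\xi$ of the special fibre.

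\emph{Type (b).} We may assume that $g$ is \'etale over $R$. If $\xi$ has period $t$, then $g^t$ induces an automorphism of the completed local ring at $\xi$. It therefore permutes the finitely many $\O_L/\m_L^i$-points centred at $\xi$, for every $i$. So if $z$ reduces to $\xi$ and $\varphi(\xi)=0$, the sequence $\varphi(g^{tm}(z))$ lies in $\m\mathcal C$. Hence $z$ is admissible.

\emph{Type (c).} Spread out $P$, the inclusion $g(P)\subseteq P$, the \'etaleness of $g$ over the complement of $P$, and a finite covering by charts in which $P$ is a union of affine hyperplanes. Invert in $R$ all nonzero minors of the augmented coefficient matrices of these hyperplanes.

After a finite extension of $L$, the point $\xi$ lifts to a chart. By the condition on minors, the hyperplanes whose reductions pass through the image of $\xi$ have a common integral point lifting that image. When we take this point as origin, they satisfy the rank condition of Definition \ref{def:arr}. Thus the return map on the completed local ring at $\xi$ is an arrangement germ, and Proposition \ref{prop:arr} applies.

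\emph{Type (d).} We first work over $\overline K\subseteq\C$. Let $\Sigma$ be the finite set of points at which $P$ does not have normal crossings. If $g(o)\notin\Sigma$, then by the description of covers above, $g^{-1}(P)$ has normal crossings at $o$, and so does $P$. Hence $g(\Sigma)\subseteq\Sigma$. Let $Y\to Z$ be obtained by making the modification described before Lemma \ref{lem:surface} at every point of $\Sigma$. By Artin approximation, $Y$ and the preimage of $P$ have their toroidal form in finitely many \'etale charts.

Replace $g$ by an iterate that fixes the periodic points of $\Sigma$ and lifts at each of them as in Lemma \ref{lem:surface}. Let $T$ be the finite set of non-periodic points in $g^{-1}(\Sigma)$, and let $Y^\circ\subseteq Y$ be the preimage of $Z\setminus T$. Then $g$ lifts to a quasi-finite morphism $Y^\circ\to Y$.

Enlarge $K$ so that these data and the points of $g^{-1}(\Sigma)$ are defined over it, and so that each exceptional fibre has a $K$-point. Spread everything out over $R$, with the orders of the groups $\mu_n$ invertible and with the points of $g^{-1}(\Sigma)$ giving disjoint sections. The reductions of the points of $T$ are then not periodic. Hence, after a bounded number of steps, the orbit of an $L$-point lifts to an orbit of integral points of the model of $Y^\circ$. After a further bounded number of steps, its reduction $\eta$ is periodic.

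Let $B$ be the completed local ring at $\eta$ and let $g_\eta$ be the return map on $\Spec B$. After extending scalars we have $B=A^{\mu_n}$, where $A=\O[[u,v]]$ and $n\ge1$. The quotient map $q:\Spec A\to\Spec B$ is \'etale away from $u=v=0$ and over the complement of $P$. The preimage of $P$ in $\Spec A$ is a union of axes.

The pullback of $q$ along $g_\eta\circ q$ is \'etale outside a subset of codimension two in the regular scheme $\Spec A$. By Zariski--Nagata purity, it has a section there after an unramified extension of $\O$. Since $A$ is normal, we obtain an endomorphism $g'$ of $\Spec A$ with $q\circ g'=g_\eta\circ q$. This identity shows that $g'$ is finite, preserves the preimage of $P$, and is \'etale over its complement. Thus $g'$ is an arrangement germ.

Every $\O_L$-point of $\Spec B$ lifts to $\Spec A$ over an extension of degree at most $n$, and all these extensions lie in a single finite extension. Proposition \ref{prop:arr}, applied to $g'$, shows that $g_\eta$ is uniformly admissible. This completes the proof.
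\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemma \ref{lem:reduction} it suffices to show that each $f_i^{s_0}(x_i)$ is admissible. We treat each $i$ over its own field $L$, for which $e\le\delta$ and $Q\le p^\delta$.

(1) We bound $\Lambda$ in Proposition \ref{prop:line} for $g=f_i$. A map of degree one with good reduction has no attracting points, so assume that $\deg g\ge2$. Let $\alpha$, $t$ and $c$ be as in \eqref{eq:taylor}, put $M=d^t$, and write $g^t=A/B$ with coprime polynomials of degree at most $M$. The usual estimate for the height of a composition gives $h(g^t)\ll_d M(1+h)$.

As a root of $A-zB$, the number $\alpha$ has degree at most $M+1$ over the field of definition of $g$, and $h(\alpha)\ll_dM(1+h)$. The number $a_\alpha$ is the $c$-th Taylor coefficient of $A-\alpha B$ at $\alpha$, divided by $B(\alpha)$. So $h(a_\alpha)\ll_dM^2(1+h)$, and Liouville's inequality gives
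$$v(a_\alpha)\log p\le\delta(M+1)\,h(a_\alpha)\ll_d\delta M^3(1+h).$$
Since $t\le p^\delta+1$, we obtain $\log_2(1+e\Lambda)\ll_dp^\delta+\log(2+h)$, with effective constants. Proposition \ref{prop:line} gives the stated bound.

(2) Choose $\zeta\in\F_p$ with $\zeta^d=1$ and $\zeta\ne1$, and put $g(z)=1+(\zeta-1)z^{-d}$. The critical points of $g$ are $0$ and $\infty$. They are not periodic, because $0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta$. Let $G$ be the map induced by $g$ on the space $\P^N$ of effective divisors of degree $N$ on $\P^1$. It has algebraic degree $d$.

If a divisor is $G$-periodic, then an iterate of $g$ permutes its support. So $g$ is injective on the support and \'etale at each of its points. Thus $g$ maps the formal neighbourhood of the support isomorphically onto that of its image, and $G$ is \'etale at the divisor. It follows that $f_i$ is \'etale over $\Z_p$ at every periodic point of the special fibre. By the argument for type (b), a point is admissible as soon as its reduction is periodic. This takes at most $\#\P^N(\F_Q)\le p^{\delta(N+1)}$ steps.
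\end{proof}

\begin{rmk}
For $p$-adic points, the logarithmic dependence on $h$ cannot be improved. Let $p$ be odd, let $g=z^2-p^{2^j}z$ and let $V=\{0\}$. Starting from $b_0=p^{2^j}$, Hensel's lemma gives points $b_i\in p^{2^{j-i}}(1+p\Z_p)$ with $g(b_i)=b_{i-1}$ for $1\le i\le j$. The point $b_j$ needs $j+1$ steps to reach $V$, while $h(g)=2^j\log p$. We do not know whether the dependence on $h$ can be removed for algebraic points of bounded degree.
\end{rmk}

\end{document}
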